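\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{prop}{section}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\IP}[1]{\left<#1\right>}
\newcommand{\gs}{\sigma}
\newcommand{\gw}{\omega}
\newcommand{\N}{\nabla}
\newcommand{\til}[1]{\widetilde{#1}}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
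\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Asphericity of generalized K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every compact generalized K\"ahler manifold the class of structures related by Hamiltonian deformations is aspherical, with torsion-free fundamental group. Thus the space of generalized K\"ahler potentials is weakly contractible. There is no hypothesis on the type, the torsion class or the first Chern class, and the manifold need not be K\"ahler. We realize a family of structures as one structure on the product with a complex torus, and collapse the torus by a twisted generalized K\"ahler-Ricci flow.
\end{abstract}


\maketitle

\section{Introduction}

On a compact K\"ahler manifold the metrics in a fixed K\"ahler class are the positive forms $\gw + dd^c u$. They form a convex set, so any family of them can be contracted by averaging potentials. This elementary fact is in constant use, for instance whenever one sets up a continuity method or defines an energy functional by integrating along paths.

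In generalized K\"ahler geometry \cite{GHR, GualtieriThesis} the corresponding space is nonlinear. A generalized K\"ahler structure consists of a metric $g$ and two compatible complex structures $I, J$ with $d^c_I \gw_I = - d^c_J \gw_J$ closed, and it carries a Poisson tensor $\gs = \tfrac12 [I,J] g^{-1}$. Gibson-Streets \cite{GS} defined generalized K\"ahler classes by means of \emph{canonical deformations}
\begin{align} \label{f:canonical}
\del_\tau \JJ_j = [\JJ_j, e^K \JJ_j], \qquad j = 1,2,
\end{align}
of the associated generalized complex structures, where $K$ is closed and of type $(1,1)$ for $J$. The deformations given by a potential, $K = dd^c_J u$, are called \emph{Hamiltonian}. They go back to Joyce (cf. \cite{AGG, Hitchin, GualtieriHam, BGZ, ASU}), and they move $J$ by the $\gs$-Hamiltonian flow of $u$. Let $\HH(m_0)$ be the set of structures reached from a given structure $m_0$ in this way. The role of a K\"ahler potential is played by a Hamiltonian path starting at $m_0$, taken up to homotopy with fixed endpoints, so the space of \emph{generalized K\"ahler potentials} is the universal cover of $\HH(m_0)$. Such paths cannot be averaged, since the operator $dd^c_J$ changes along them.

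The topology of spaces of generalized K\"ahler structures is one of the basic questions raised in \cite{GS}. Answers have so far come from one of two sources. The first is a linear structure, which is present for instance when $\gs = 0$. The second is convergence of the generalized K\"ahler-Ricci flow \cite{GKRF} to a canonical metric. This gives contractibility on K\"ahler Calabi-Yau backgrounds, by Apostolov-Fu-Streets-Ustinovskiy \cite{AFSU} and Streets \cite{Streets26}, and classification results on Bismut-flat backgrounds, by Garcia-Fernandez-Jordan-Streets \cite{GJS}. In general there is neither a linear structure nor a canonical metric. Our main result requires neither (cf. \S \ref{ss:defs} for the definition of the homotopy groups).

\begin{thm} \label{t:main} Let $m_0$ be any generalized K\"ahler structure on a compact connected manifold $M$. Then
\begin{enumerate}
\item $\pi_k(\HH(m_0)) = 0$ for all $k \geq 2$, so the space of generalized K\"ahler potentials is weakly contractible,
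\item $\pi_1(\HH(m_0))$ is torsion-free.
\end{enumerate}
\end{thm}

The class $[m_0]$ of \cite[Definition 3.5]{GS} allows all exact forms $K$. It coincides with $\HH(m_0)$, and has the same smooth families, when these forms have potentials. Hence:

\begin{cor} Suppose that for each structure in $[m_0]$ every exact real $(1,1)$-form for $J$ is $dd^c_J$-exact. Then $[m_0]$ is aspherical with torsion-free fundamental group.
\end{cor}

We expect that $\HH(m_0)$ is always simply connected, but we do not prove this. Nor do we treat $[m_0]$ when it is larger than $\HH(m_0)$. Both parts of Theorem \ref{t:main} follow from a nonlinear substitute for averaging.

\begin{thm} \label{t:average} Let $\Gamma$ be a finite group of isometries of a flat torus $\TT^k$ whose linear parts have no common nonzero fixed vector. Then every $\Gamma$-invariant Hamiltonian family of generalized K\"ahler structures on $M$ parametrized by $\TT^k$ is homotopic to a constant family through $\Gamma$-invariant Hamiltonian families.
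\end{thm}

The proof starts from the device of Semmes and Donaldson \cite{Semmes, Donaldson} of viewing a path of K\"ahler metrics as a metric on a product. We show that a Hamiltonian family over $\TT^k$ defines a generalized K\"ahler structure on $M \times Y$, where $Y$ is a large complex torus and the Hamiltonians become moment maps. We then run generalized K\"ahler-Ricci flow with an extra term which shrinks $Y$ to a point in an arbitrarily short time. The moment maps solve the heat equation, and we show that they decay faster than any power of the size of $Y$. The slices therefore converge to a single structure. Since the time is short, the drift of their class can be cancelled beforehand. The hypothesis on $\Gamma$ forces the moment maps to have mean zero on $\TT^k$, and this is the step which fails for a general loop.

This argument needs estimates for the flow with no K\"ahler background, so the existence theorem of \cite{Streets26} does not apply. We obtain a lower bound for the metric from extremal holomorphic discs. Penalizing by area, deriving boundary regularity from dilations, and tracing the second variation over a boundary-unitary frame are ideas from the proof of Kobayashi's ampleness conjecture in \cite{OpenAI}, which concerns K\"ahler metrics (see also \cite{LSWZ}). For pluriclosed metrics the same trace turns out to be the Bismut-Ricci form, and we use it in a parabolic maximum principle. The upper bound and the higher regularity rest on \cite{StreetsBI, JordanStreets, GJS}.

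\section{Hamiltonian deformations}

\subsection{Background}

We write $i = \sqrt{-1}$, $\iota$ for contraction, and $e^F(Z + \xi) = Z + \xi + \iota_Z F$. For a Hermitian structure $(g,I)$ set
\begin{align*}
\gw = g(I\cdot,\cdot), \quad d^c u = - du \circ I, \quad \Lambda \gamma = \tfrac12 \textstyle\sum_a \gamma(e_a, I e_a, \dots), \quad \theta = \Lambda d\gw.
\end{align*}
The Chern Laplacian is $\Lambda dd^c = \Delta - \theta^\sharp$. The Bismut-Ricci form is given in holomorphic coordinates by
\begin{align} \label{f:rho}
\rho = d\alpha, \qquad \alpha = - \theta \circ I - \tfrac12 d^c \log \det (g_{a \bar b}).
\end{align}

Let $m = (\JJ_1, \JJ_2)$ be generalized K\"ahler, with $i$-eigenbundles $L_1, L_2$ and bihermitian data $(g,b,I,J)$. For a vector $Z$ put $Z_\pm = Z + (b \pm g)Z$. By \cite{GualtieriThesis},
\begin{align*}
\ell_+ := L_1 \cap L_2 = (T^{1,0}_I)_+, \qquad \ell_- := L_1 \cap \bar{L}_2 = (T^{1,0}_J)_-.
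\end{align*}
The Bismut connections of $I$ and $J$ are $\N^+$ and $\N^-$, with opposite torsion three-forms $\pm H$. The tensor $\gs$ is the real part of a holomorphic Poisson tensor for both $I$ and $J$. Unless decorated otherwise, $\gw$, $\rho$ and type decompositions refer to $I$.

Equation (\ref{f:canonical}) says that $L_j$ moves by $e^{-iF}L_j$, where $\del_\tau F = K$ (cf. \cite{GualtieriHam}). For a closed real two-form $F$ we write $m_F = (e^{-iF}L_1, e^{-iF}L_2)$. By \cite[Theorem 1.1, Corollary 1.3, Proposition 3.6]{GS}, a path $m_F$ remains generalized K\"ahler exactly when $K$ is of type $(1,1)$ for $J$ and $g$ stays positive, and then
\begin{align} \label{f:variation}
\dot g + \dot b = - K(I\cdot,\cdot), \qquad \dot \gw = K^{1,1}, \qquad \dot I = 0, \qquad \dot J = \gs K, \qquad \dot \gs = 0.
\end{align}
Let $X_u = -\gs du$. Since $\gs$ is holomorphic and skew,
\begin{align} \label{f:ham}
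L_{X_u} J = \gs\, dd^c_J u, \qquad (d^c_J)^{\cdot}\, u = \iota_{X_u} K.
\end{align}
Let $V = \tfrac12 (\theta_J - \theta_I)^\sharp$. The form $\rho$ is of type $(1,1)$ for $J$, and
\begin{align} \label{f:V}
L_V J = - \gs \rho, \qquad L_V \gs = 0.
\end{align}
In our sign conventions the first identity is \cite[Proposition 4.2]{GS}, and generalized K\"ahler-Ricci flow is $\del_\tau F = -\rho$. The second holds because this flow preserves $\gs$ in both the $I$-fixed and $J$-fixed gauges, which differ by the flow of $V$.

We will construct deformations using the following form of the flow construction of \cite{Hitchin, GualtieriHam}.

\begin{lemma} \label{l:integrate} Let $J_\tau$ be complex structures with $J_0 = J$, and let $K_\tau$ be closed $(1,1)$-forms for $J_\tau$ with $\dot J = \gs K$. Then for small $\brs{\tau}$ the forms $K_\tau$ drive a canonical deformation of $m$ with second complex structure $J_\tau$.
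\end{lemma}
\begin{proof} Solve the pointwise system (\ref{f:variation}) for $(g,b,J')$, with $K$ replaced by its $(1,1)$ part for $J'$. The computations of \cite{GS} showing that this preserves compatibility and $\gs$ are algebraic. So $J'$ and $J$ solve the same ordinary differential equation, and they agree. Now apply \cite[Theorem 1.1]{GS}.
\end{proof}

For example, given $u$ we may take the pullbacks of $J$ and $dd^c_J u$ by the flow of $X_u$.

\subsection{Definitions} \label{ss:defs}

\begin{defn} A \emph{Hamiltonian family} over a manifold $P$ is a smooth family of closed real two-forms $F_p$ such that each $(m_0)_{F_p}$ is generalized K\"ahler and each derivative $\del_p F$ lies in the image of $dd^c_{J_p}$. The class $\HH(m_0)$ consists of the structures joined to $m_0$ by a Hamiltonian path.
\end{defn}

By ellipticity we can write $d_P F = dd^c_J \mu$ for a smooth one-form $\mu$ on $P$ with values in $C^\infty(M)$, unique up to one-forms on $P$. Hamiltonian families with values in $\HH(m_0)$ form a sheaf on the category of manifolds. By \cite[Proposition 2.17]{MW} there is a space such that homotopy classes of maps from $P$ into it are the smooth homotopy classes of families over $P$. The homotopy groups of $\HH(m_0)$ are by definition those of this space. Thus Theorem \ref{t:main} (1) says that every Hamiltonian family over $S^k$, $k \geq 2$, extends over the ball.

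\subsection{Induced variations}

\begin{prop} \label{p:variation} Along a canonical deformation driven by $K$,
\begin{align*}
- \dot \rho = \tfrac12 dd^c_J \Lambda_J K + L_V K, \qquad \dot V = X_{\frac12 \Lambda_J K}.
\end{align*}
\end{prop}
\begin{proof} Put $\divg^\pm \gamma = \sum (\N^\pm_{e_a} \gamma)(e_a, \cdot)$ and $D\gamma = \divg^+ \gamma - \iota_{\theta_I^\sharp} \gamma$, and use $\IP{\gamma,\gamma'} = \tfrac12 \sum \gamma_{ab}\gamma'_{ab}$. Let $T$ be the torsion of $\N^+$. Tracing the formula for $d$ in terms of $\N^+$ gives, for any two-form $\gamma$,
\begin{align*}
\Lambda d\gamma (Z) = Z \Lambda \gamma + \sum \Big( (\N^+_{e_a}\gamma)(Ie_a, Z) + \tfrac12 \gamma(T(e_a,Ie_a), Z) + \gamma(T(Z,e_a), Ie_a) \Big).
\end{align*}
Taking $\gamma = \gw$ shows that $\tfrac12 \sum T(e_a, Ie_a) = - I\theta_I^\sharp$. Write $K = K' + K''$ with $K' = K^{1,1}$. Since $H$ has type $(2,1)+(1,2)$, we find
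\begin{align} \label{f:traces}
\Lambda dK'(Z) = Z \Lambda K - DK'(IZ), \qquad \Lambda dK''(Z) = DK''(IZ) - 2\IP{K'', \iota_{IZ}H}.
\end{align}
These two expressions have sum zero, so the first equals half their difference. Therefore
\begin{align*}
\dot\theta_I(Z) = \Lambda dK'(Z) + \IP{K', \iota_{IZ}H} = \tfrac12 Z\Lambda K - \tfrac12 DK(IZ) + \IP{K, \iota_{IZ}H}.
\end{align*}
As $(\divg^+ K - \divg^- K)(Z) = 2\IP{K,\iota_Z H}$, equation (\ref{f:rho}) gives $\dot\alpha = -\tfrac12 (\divg^- K - \iota_{\theta_I^\sharp} K)$. The first identity of (\ref{f:traces}), applied to $(g,J)$ and the closed $(1,1)$-form $K$, reads $\divg^- K - \iota_{\theta_J^\sharp}K = d^c_J \Lambda_J K$. Hence $-\dot\alpha = \tfrac12 d^c_J \Lambda_J K + \iota_V K$, which gives the first claim.

The vector field $W(K) = \dot V - X_{\frac12\Lambda_J K}$ is a linear differential operator in $K$. Differentiating $L_V J = -\gs\rho$ and using the first claim, (\ref{f:ham}) and $L_V\gs = 0$, we get $L_{W(K)} J = 0$. If $K = dd^c_J u$ with $u$ supported in a small ball, then $W(K)$ is holomorphic and vanishes on an open set, so it is zero. Every closed $(1,1)$-form agrees near a given point with such a $K$. Thus $W(K) = 0$ in general.
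\end{proof}

\subsection{Ricci paths}

The Ricci flow leaves $\HH(m_0)$, but it does so in a direction which is well defined modulo Hamiltonian deformations.

\begin{defn} A \emph{Ricci path} is a canonical deformation with $\del_\tau F = -\rho + dd^c_J v$ for some smooth family of functions $v$.
\end{defn}

\begin{lemma} \label{l:transport} Consider a smooth family of Ricci paths $F_{p,\tau}$. If for some $p$ the derivative $\del_p F$ is $dd^c_J$-exact at one time, then it is so at all times.
\end{lemma}
\begin{proof} Let $K = \del_p F$ and $W = V + X_v$. By (\ref{f:ham}), (\ref{f:V}) and Proposition \ref{p:variation},
\begin{align*}
\del_\tau J = L_W J, \qquad \del_\tau K = L_W K + dd^c_J \left( \tfrac12 \Lambda_J K + \del_p v \right).
\end{align*}
Pull back by the flow of $-W$, which makes $J$ constant, and integrate in $\tau$.
\end{proof}

\begin{lemma} \label{l:backward} Every generalized K\"ahler structure is the value at $\tau = 0$ of a canonically determined Ricci path on an interval $[-\delta,0]$. The path depends smoothly on the structure, and $\delta > 0$ is uniform in compact families.
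\end{lemma}
\begin{proof} Let $\psi_\tau$ be the flow of the initial vector field $V_0$. By (\ref{f:V}), Lemma \ref{l:integrate} applies to $J_\tau = \psi_\tau^* J$ and $K_\tau = -\psi_\tau^* \rho_0$. Define $\Phi$ by $\Phi_0 = 0$ and $\dot\Phi = \tfrac12\Lambda_J K$. Proposition \ref{p:variation} gives $V = V_0 + X_\Phi$, and then
\begin{align*}
\del_\tau \left( -\rho - dd^c_J \Phi \right) = L_V K - L_{X_\Phi}K = L_{V_0}K = \del_\tau K.
\end{align*}
Hence $K = -\rho - dd^c_J\Phi$.
\end{proof}

\section{Families as generalized K\"ahler structures}

\subsection{The total space} \label{ss:total}

Write $\TT^k = \RR^k/\Pi$, with orthonormal coordinates $t_j$, and let $Y = \CC^k/(\Pi + i\Pi)$, with coordinates $\zeta_j = t_j + i s_j$ and flat K\"ahler form $\gw_Y = \sum dt_j \wedge ds_j$. The group $\Gamma$ acts on $Y$, by its linear part on $s$. Let $L_1, L_2, \gw_0$ refer to $m_0$. On $\til M = M \times Y$, of complex dimension $d$, consider the Dirac structures
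\begin{align*}
\til L_1^0 = L_1 \oplus T^{1,0}Y \oplus \Lambda^{0,1}Y, \qquad \til L_2^0 = L_2 \oplus T_{\CC} Y.
\end{align*}
Call a closed real two-form $\til F$ on $\til M$ \emph{admissible} if the pair $\til L_j = e^{-i\til F}\til L_j^0$ is generalized K\"ahler. Its first complex structure is then the product one, with K\"ahler form $\til\gw = \gw_0 + \til F^{1,1}$. We again call its complex structures $I, J$.

The vector parts of $\til L_1$ project into $T^{1,0}Y$, so $\zeta$ is holomorphic for both $I$ and $J$. Each slice $M \times \{\zeta\}$ therefore inherits a generalized K\"ahler structure. Restricting the vertical elements of $\til\ell_\pm$ shows that this structure is $(m_0)_F$, where $F$ is the restriction of $\til F$.

\begin{prop} \label{p:total} Let $F_t$ be a $\Gamma$-invariant Hamiltonian family over $\TT^k$. For all large $N$ there is an admissible form $\til F$, invariant under $\Gamma$ and under translations in $s$, whose slices are the $F_t$ and which satisfies
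\begin{align} \label{f:moment}
\iota_{\del_{s_j}} \til F = - d\til\mu_j, \qquad \til\mu = \mu + (N + B)t.
\end{align}
Here $\mu: M \times \TT^k \to \RR^k$ is smooth and $B$ is a constant skew matrix.
\end{prop}
\begin{proof} Choose a $\Gamma$-invariant Hamiltonian $\sum \mu_j dt_j$. Put $\del_j = \del_{t_j}$, $X_j = X_{\mu_j}$ and $a_j = d^c_J\mu_j$, computed on the slices, so that $\del_j F = da_j$. The brackets
\begin{align*}
\{u,v\} = X_u v, \qquad \{u,v\}' = d^c_J v(X_u)
\end{align*}
are the real and imaginary parts of a holomorphic Poisson bracket. In particular they are compatible Poisson brackets. The two formulas in (\ref{f:ham}) give
\begin{align*}
\del_j a_l = d^c_J \del_j\mu_l + L_{X_j}a_l - d^c_J(X_j\mu_l), \qquad \del_l a_j = d^c_J\del_l\mu_j + \iota_{X_j}da_l.
\end{align*}
Setting $\kappa_{jl} = \del_j\mu_l - \del_l\mu_j - \{\mu_j,\mu_l\}$, we obtain
\begin{align} \label{f:curv}
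\del_j a_l - \del_l a_j = d^c_J \kappa_{jl} + d\{\mu_j,\mu_l\}'.
\end{align}
Applying $d$ shows that $\kappa_{jl}$ is pluriharmonic on $M$, so it depends only on $t$. The operators $D_j = \del_j - X_j$ are derivations of both brackets, and $D_j\mu_l - D_l\mu_j = \kappa_{jl} - \{\mu_j,\mu_l\}$. Summing cyclically over $h,j,l$ gives
\begin{align} \label{f:cyclic}
\sum \del_h \{\mu_j,\mu_l\}' = \sum \Big( \{\mu_h, \{\mu_j,\mu_l\}'\} + \{\mu_h,\{\mu_j,\mu_l\}\}' \Big) = 0.
\end{align}
The same computation for the first bracket shows that $\kappa$ is a closed two-form on $\TT^k$. Changing $\mu$ by an invariant one-form on $\TT^k$, we may assume that $\kappa$ is constant. Let $B = \kappa/2$, so that $\del_j\til\mu_l - \del_l\til\mu_j = \{\mu_j,\mu_l\}$. Define
\begin{align*}
\til F = F_t + \Theta, \qquad \Theta = \sum_j dt_j \wedge a_j - \sum_{j<l} \{\mu_j,\mu_l\}'\, dt_j\wedge dt_l + \sum_j d\til\mu_j \wedge ds_j.
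\end{align*}
This form is closed by (\ref{f:curv}) and (\ref{f:cyclic}), and $\til\gw > 0$ for large $N$.

We claim that $\til\ell_- = \til L_1 \cap \bar{\til L}_2$ has rank at least $d$. For the rest of the proof let $L_j, \ell_\pm$ refer to the slice through a given point. Then $\til\ell_-$ is identified with the space of pairs $(x,U) \in \bar L_2 \oplus T^{1,0}Y$ such that, with $Z$ the vector part of $x$,
\begin{align} \label{f:rank}
x + 2i\, (\iota_U \Theta)|_M \in L_1, \qquad \Theta(Z + U, T^{1,0}Y) = 0.
\end{align}
For $U_j = \del_{t_j} - i\del_{s_j}$ we have $(\iota_{U_j}\Theta)|_M = a_j + i\, d\mu_j = 2i\delb_J\mu_j$. So (\ref{f:rank}) holds for $U = 0$ and all $x \in \ell_-$.

Next let $W = -4 g^{-1}\delb_J\mu_j = -2(\N\mu_j - iJ\N\mu_j)$. Since $gW = \tfrac12(W_+ - W_-)$ and $W_- \in \ell_-$, the first condition in (\ref{f:rank}) holds for $U_j$ and any $x \in -\tfrac12 (W^{0,1}_I)_+ + \ell_-$. Modulo $T^{1,0}_J$, the vector part of such an $x$ is
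\begin{align*}
-\tfrac{i}{4} IW = \tfrac{i}{2} I\N\mu_j + \tfrac12 IJ\N\mu_j \equiv \tfrac12 [I,J]\N\mu_j = -X_j.
\end{align*}
We may thus take $Z = -X_j$. The second condition then holds as well, because
\begin{align*}
\Theta(U_j - X_j, U_l) = -\{\mu_j,\mu_l\}' - i(\del_j\til\mu_l - \del_l\til\mu_j) + a_l(X_j) + iX_j\mu_l = 0.
\end{align*}
This proves the claim.

Finally, $\til L_1^0 \cap \til L_2^0$ contains a subbundle lifting $T^{1,0}_I \til M$. Let $\til\ell_+$ be its image under $e^{-i\til F}$. Since $\til\gw > 0$, the neutral pairing is positive on the real points of $\til\ell_+ \oplus \bar{\til\ell}_+$, and negative on those of the orthogonal complement. This complement contains the isotropic space $\til\ell_-$. Hence $\til\ell_-$ has rank exactly $d$, and $\til L_1 = \til\ell_+ \oplus \til\ell_-$, $\til L_2 = \til\ell_+ \oplus \bar{\til\ell}_-$. So $\til F$ is admissible.
\end{proof}

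\begin{lemma} \label{l:identities} Let $\til F$ be admissible and satisfy (\ref{f:moment}). Then
\begin{align} \label{f:identities}
\iota_{\del_{t_j}}\til F = d^c_J\til\mu_j, \qquad \IP{\N\til\mu_j, \N t_l} = \delta_{jl}, \qquad \IP{\N\til\mu_j,\N s_l} = 0.
\end{align}
Moreover, the Bismut-Ricci forms of $\til M$ and of a slice are related by
\begin{align} \label{f:slice}
\til\rho|_M = \rho + \tfrac12 dd^c_J \log \det \IP{d\zeta_j, d\bar\zeta_l}.
\end{align}
\end{lemma}
\begin{proof} We have $U_j - i\iota_{U_j}\til F \in \til L_1$ and $U_j + i\iota_{U_j}\til F \in \bar{\til L}_2$. Both are orthogonal to $\til\ell_-$, so $\iota_{U_j}\til F$ is of type $(0,1)$ for $J$. This is the first identity. Also $\del_{s_j} + i\, d\til\mu_j \in \til L_2$, which gives $\del_{s_j} = \tfrac12(I+J)\N\til\mu_j$. Applying $ds_l$ and $dt_l$ gives the other two.

For a closed one-form $\xi$ one has $(\N^+_Z\xi)(W) = (\N^-_W\xi)(Z)$. Since $\N^-$ preserves $J$, the forms $d\zeta_j$ are $\N^+$-parallel along $T^{0,1}_J$. The unitary connection induced by $\N^+$ on the conormal bundle of a slice is therefore the Chern connection, with respect to $J$, for the holomorphic frame $d\zeta_j$. The connection induced on the tangent bundle of the slice is its Bismut connection. Taking determinants gives (\ref{f:slice}).
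\end{proof}

\subsection{The twisted flow}

Given a positive nonincreasing function $N(\tau)$, we consider
\begin{align} \label{f:flow}
\del_\tau \til F = -\til\rho + N' \gw_Y, \qquad \til\gw = \gw_0 + \til F^{1,1}.
\end{align}
This is pluriclosed flow with a smooth forcing term, so it has a unique short-time solution \cite{PCF}. We write $\square = \del_\tau - \tfrac12\Lambda_I dd^c_I$ for the heat operator on $\til M$.

\begin{prop} \label{p:preserve} Start (\ref{f:flow}) at the form of Proposition \ref{p:total}. Then $\til F$ remains admissible and invariant. Equation (\ref{f:moment}) holds with $N = N(\tau)$, the same $B$, and a $\Gamma$-equivariant map $\mu$ satisfying
\begin{align} \label{f:heat}
\square\mu = 0, \qquad \square \brs{\N\mu}^2 \leq \brs{N'}\brs{\N t}^2\brs{\N\mu}^2, \qquad \int_{\TT^k}\mu(x,t)\,dt = 0 \ \mbox{ for all } x \in M.
\end{align}
\end{prop}
\begin{proof} We follow \cite{GKRF}. By \cite{PCFReg} the metric satisfies
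\begin{align} \label{f:GRF}
\del_\tau g = -\Rc + \tfrac14 H^2 - \tfrac12 L_{\theta_I^\sharp}g + N' g_Y,
\end{align}
and the twisting does not affect the evolution of $H$. Pull back by the flow of $\tfrac12\theta_I^\sharp$. As the projection $\pi$ to $Y$ is holomorphic, we obtain a solution of
\begin{align*}
\del_\tau g = -\Rc + \tfrac14 H^2 + N'\pi^* g_Y, \qquad \del_\tau H = \tfrac12\Delta_d H, \qquad \del_\tau\pi = \tfrac12\Delta\pi.
\end{align*}
The twisted pluriclosed flow for the initial complex structure $J$ gives a solution of the same system with the same initial data. By DeTurck's argument the two agree. Returning to the $I$-fixed gauge, we get generalized K\"ahler triples $(g,I,J)$ with $\dot J = L_V J$, for which $\pi$ is holomorphic in both structures. Thus $\gs\, d\zeta_j = 0$, and $K = -\til\rho + N'\gw_Y$ is a closed $(1,1)$-form for $J$ with $\dot J = \gs K$. So $(g,J)$ solves (\ref{f:variation}), and $\til F$ is admissible. Invariance follows from uniqueness.

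In product coordinates the form $\alpha$ of (\ref{f:rho}) is invariant in $s$, and $\alpha(\del_{s_j})$ is globally defined. Hence $\iota_{\del_{s_j}}\til\rho = -d(\alpha(\del_{s_j}))$, and (\ref{f:moment}) persists. Normalize $\mu$ to have mean zero for a fixed product volume form. It is then equivariant. For each $x$ its mean over $\TT^k$ is a $\Gamma$-invariant vector, hence zero.

Translation in $t_j$ is a canonical deformation of $\til F$, driven by $K_j = dd^c_J\mu_j$ according to (\ref{f:identities}). Proposition \ref{p:variation} gives $\del_\tau K_j = \tfrac12 dd^c_J\Lambda_J K_j + L_V K_j$. On the other hand $\dot J = L_VJ$ gives $\del_\tau K_j = dd^c_J(\dot\mu_j - V\mu_j) + L_VK_j$. Since $\tfrac12\Lambda_J dd^c_J + V = \tfrac12\Lambda_I dd^c_I$, the function $\square\mu_j$ is pluriharmonic for $J$. Thus $\square\mu$ is a constant invariant vector, hence zero. The inequality in (\ref{f:heat}) is the Bochner formula for (\ref{f:GRF}).
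\end{proof}

\section{A priori estimates}

This section uses only the pluriclosed structure. We allow $k = 0$, in which case (\ref{f:flow}) is pluriclosed flow on $M$.

\subsection{Background}

Let $\gw_0$ be a real pluriclosed $(1,1)$-form and $F$ a closed real two-form with $\gw = \gw_0 + F^{1,1} > 0$. Put $\beta = F^{2,0}$. The bundle $Q = T^{1,0}\oplus\Lambda^{1,0}$ has a holomorphic structure obtained by twisting $\delb$ with $\del\gw_0$, and a Hermitian metric of determinant one,
\begin{align*}
\brs{Z+\xi}_G^2 = \brs{Z}_g^2 + \brs{\xi + i\,\iota_Z\beta}_g^2.
\end{align*}
It is shown in \cite{GJS} that $\del_\tau F = -\rho$ implies $G^{-1}\del_\tau G = -i\Lambda\Omega^G$, where $\Omega^G$ is the Chern curvature. A forcing term adds to $\del_\tau G$ the corresponding algebraic variation $\delta G$. On $\til M$ the bundle is $Q_M \oplus T^{1,0}Y\oplus\Lambda^{1,0}Y$. If $\mathcal E$ is a holomorphic subbundle pulled back from $M$, with a fixed metric $G_0$, the Schwarz lemma computation of \cite{GJS} therefore gives, along (\ref{f:flow}),
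\begin{align} \label{f:schwarz}
\square\log\tr_{G_0}(G|_{\mathcal E}) \leq C\tr_{\til\gw}\gw_0 + \sup_{q\in\mathcal E}\frac{\delta G(q,q)}{G(q,q)},
\end{align}
with $C = 0$ if $G_0$ is flat. For $q = Z+\xi$ and $\xi' = \xi + i\,\iota_Z\beta$ we have
\begin{align} \label{f:dG}
\delta G(q,q) \leq \brs{N'}\, \big| d\pi(\xi'^{\,\sharp}) \big|_{g_Y}^2.
\end{align}

\begin{lemma} \label{l:regularity} Suppose $\del_\tau F = -\rho + K$ on the unit parabolic cylinder in $\CC^d\times\RR$, with $K$ closed. If $\gw_0$ and $K$ are bounded in $C^\infty$, and $F$ and $\gw^{-1}$ are bounded, then $F$ is bounded in $C^\infty$ on smaller cylinders.
\end{lemma}
\begin{proof} This is the argument of \cite{StreetsBI, JordanStreets}. Trivialize $Q$ by solving a $\delb$-equation for $\del\gw_0$. Then $G$ and $G^{-1}$ are bounded, $g^{-1}$ is a block of $G$, and
\begin{align*}
\del_\tau G = g^{a\bar b}\left(G_{a\bar b} - G_{\bar b}G^{-1}G_a\right) + \delta G.
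\end{align*}
An interior bound on $\del G$ gives all higher bounds by linear parabolic theory. If that bound failed, point-picking and rescaling would give an ancient solution on $\CC^d$ with $K = 0$, with $G$, $G^{-1}$, $\del G$ bounded, and with $\del G\not\equiv 0$. For such a solution $\Upsilon = G^{-1}\del G$ satisfies $\square\brs{\Upsilon}^2\leq 0$ and $\square\tr G\leq -c\brs{\Upsilon}^2$, by \cite{StreetsBI, JordanStreets}. The maximum principle bounds $(\tau-\tau_0)\brs{\Upsilon}^2 + c^{-1}\tr G$ independently of $\tau_0$. Letting $\tau_0\to-\infty$ gives $\Upsilon = 0$, a contradiction.
\end{proof}

\subsection{Extremal discs}

For a holomorphic map $f$ from the unit disc $\mathbb D$ to $\til M$, with components $f_M, f_Y$, put
\begin{align*}
A(f) = \frac{1}{2\pi}\int f^*\til\gw, \qquad A_Y(f) = \frac{1}{2\pi}\int f^*\gw_Y, \qquad p(f) = \brs{f_M'(0)}^2_{g_0}.
\end{align*}
We write $\avg$ for the mean over the unit circle. Suppose every rational curve has $A > 3a$. Then discs with $A\leq 2a$ form a normal family, since otherwise Brody rescaling gives an entire curve of area at most $2a$, which extends to a rational curve. By the mean value inequality in charts, these discs also satisfy
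\begin{align} \label{f:meanvalue}
\brs{f'(0)}^2 \leq C(\til\gw) A(f).
\end{align}
We measure the deviation of $\til F$ from a product by
\begin{align*}
\epsilon = \sup \Big\{ \big|\iota_W(\til F - N\gw_Y)\big|_{\til\gw} \ : \ W \in \{\del_{t_j},\del_{s_j}\} \Big\}.
\end{align*}

\begin{prop} \label{p:disc} Let $\chi$ be smooth with $\chi' > 0$. Suppose $f$ has $A(f)\leq 2a$ and $p = p(f) > 0$, and minimizes $A - \chi(p)$ among discs with nearby values of $p$. Then:
\begin{enumerate}
\item $A_Y(f)\leq C\epsilon^2N^{-2}p\chi'(p)$, where $C$ depends only on $k$,
\item $\frac{1}{2\pi}\int f^*\til\rho\leq 2d$,
\item there is $\lambda > 0$, depending only on $g_0$ and $d$, such that $\int f^*\til\rho\leq 0$ whenever $\chi'' = \lambda\chi'$.
\end{enumerate}
\end{prop}
\begin{proof} \emph{Regularity.} Comparing $f$ with $f_r(z) = f(rz)$ gives $A(f) - A(f_r)\leq\chi(p)-\chi(r^2p)$. By (\ref{f:meanvalue}), applied to subdiscs, $\brs{f'(z)}^2\leq C(1-\brs{z})^{-1}$. So $f$ extends continuously to $\bar{\mathbb D}$. The derivative of $A(f_r)$ in $r^2$ is the mean of $\brs{f'}^2$ over $\brs{z} = r$. Hence the boundary values of $f$ are in $W^{1,2}$, and
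\begin{align} \label{f:energy}
E := \avg\brs{f'}^2\leq p\chi'(p).
\end{align}
By \cite[Theorem 1.2]{Forstneric}, a neighborhood of the graph of $f$ is fiberwise biholomorphic to an open subset of $\CC\times\CC^d$. In these coordinates we may form $f + wv$, for small $w\in\CC$ and any holomorphic section $v$ of $f^*T^{1,0}$ with $W^{1,2}$ boundary values. The function $A$ is smooth on this Hilbert space of sections.

\emph{Second variation.} Let $\LL(v) = \del_w\del_{\bar w}A(f+wv)|_{w=0}$, and let $\gamma$ be the pullback of the metric to the $(z,w)$-plane. The pluriclosed condition reads
\begin{align*}
\del_w\del_{\bar w}\gamma_{z\bar z} = \Rea\,\del_{\bar z}\left(2\del_w\gamma_{z\bar w} - \del_z\gamma_{w\bar w}\right).
\end{align*}
Moreover $\del_z\gamma_{w\bar w} - \del_w\gamma_{z\bar w} = T(f',v,\bar v)$, where $T_{ab\bar c} = \del_ag_{b\bar c}-\del_bg_{a\bar c}$. Stokes' theorem gives
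\begin{align} \label{f:levi}
\LL(v) = \Rea\avg\, z\left(\del_z\brs{v}^2 - 2T(f',v,\bar v)\right).
\end{align}
This holds first for data smooth up to the boundary, and then in general by continuity. In particular $\LL(z^jv) = \LL(v) + j\avg\brs{v}^2$.

A positive definite matrix function of class $W^{1,2}$ on the circle has a spectral factorization whose factor and its inverse are holomorphic with $W^{1,2}$ boundary values \cite{WM, CG}. So there is a holomorphic frame $e_1,\dots,e_d$ of this class along $f$ which is unitary on the circle. There we have $\sum T(f',e_a,\bar e_a) = \theta(f')$ and $\sum\del_z\brs{e_a}^2 = \del_z\log\det g + \del_z\log\det e$. The last term is holomorphic, so it contributes nothing to (\ref{f:levi}). Comparing with (\ref{f:rho}) we find
\begin{align} \label{f:trace}
\sum_a\LL(e_a) = \Rea\avg\, z\left(\del_z\log\det g - 2\theta(f')\right) = -\frac{1}{2\pi}\int f^*\til\rho.
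\end{align}

\emph{Proof of (1).} Lift $f_Y$ to $\CC^k$ and dilate it about $f_Y(0)$. This does not change $p$. If $W$ is the dilation field, the first variation of $A$ gives
\begin{align*}
0 = \frac{1}{2\pi}\int_{\del\mathbb D}\iota_W\til F = 2NA_Y + \frac{1}{2\pi}\int_{\del\mathbb D}\iota_W(\til F - N\gw_Y).
\end{align*}
Since $\avg\brs{f_Y-f_Y(0)}^2\leq CA_Y$, we get $NA_Y\leq C\epsilon A_Y^{1/2}E^{1/2}$. Now use (\ref{f:energy}).

\emph{Proof of (2).} The variation $z^2e_a$ does not change $p$, so $\LL(e_a)+2\geq 0$. Sum and use (\ref{f:trace}).

\emph{Proof of (3).} Let $\IP{\,,}_0$ be the pullback of $g_0$ from $M$, and put $x_a = \chi'(p)\brs{e_a(0)}_0^2$. The variation $ze_a$ fixes $f(0)$ and adds $we_a(0)$ to $f'(0)$. Minimality gives
\begin{align} \label{f:ze}
1 + \LL(e_a)\geq x_a + \chi''\brs{\IP{e_a(0),f'(0)}_0}^2.
\end{align}
The variation $e_a$ gives $\LL(e_a)\geq -C_0\,p\,x_a$, where $C_0 > 0$ bounds the Chern curvature of $g_0$, since $\chi''\geq 0$. Using (\ref{f:ze}) when $x_a\geq 1$ and the latter inequality when $x_a\leq 1$, we get $\LL(e_a)\geq -C_0p$ for every $a$.

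After a constant unitary change of frame, $f'(0) = c\,e_1(0)$. The components of $f'$ in the frame lie in the Hardy space $H^2$, so $\brs{c}^2\leq E\leq p\chi'$. As $p = \brs{c}^2\brs{e_1(0)}_0^2$, it follows that $x_1\geq 1$. Then (\ref{f:ze}) gives $\LL(e_1)\geq\lambda px_1\geq\lambda p$. With $\lambda = dC_0$ the sum in (\ref{f:trace}) is nonnegative.
\end{proof}

\subsection{The metric estimate}

\begin{prop} \label{p:estimate} Let $\til F$ solve (\ref{f:flow}) on a bounded interval $[\tau_0,\tau_*)$. Suppose that all rational curves have $A > 3a > 0$ at all times, and that $\eta = \brs{N'}\epsilon^2N^{-2}$ is integrable. Then there is $C$ such that $\til\gw\geq C^{-1}\gw_0$, and on every slice $\brs{F}_{g_0}\leq C$.

If in addition $\epsilon^2\leq C'N$ and $\brs{\N t}^2\leq C'/N$, then $\til\gw$ is uniformly equivalent to $\gw_0+N\gw_Y$, and $\til F$ is bounded in this metric.
\end{prop}
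\begin{proof} We first bound the area of large discs from below. Fix $\tau_1 < \tau_*$, to be chosen. By (\ref{f:meanvalue}) there is $R > 0$ such that at time $\tau_1$ every disc has $A\geq\chi(p) := 2ap/(p+R)$. The function $h(\tau) = \inf_f(A_\tau(f)-\chi(p(f)))$ is locally Lipschitz, and $h(\tau_1) = 0$. Where $h < 0$, normality and Fatou's lemma give a minimizer $f$ with $A < 2a$ and $p > 0$. At almost every such time, Proposition \ref{p:disc} (1), (2) and the bound $p\chi'\leq a$ give
\begin{align*}
h' = -\frac{1}{2\pi}\int f^*\til\rho - \brs{N'}A_Y(f)\geq -2d - Ca\eta.
\end{align*}
This bound does not involve $R$. So if $\tau_1$ is close enough to $\tau_*$, then $h\geq -a/2$ on $[\tau_1,\tau_*)$. On this interval, therefore,
\begin{align} \label{f:large}
p(f)\geq R \quad\Longrightarrow\quad A_\tau(f)\geq a/2.
\end{align}

We now pass to small discs. With $\lambda$ as in Proposition \ref{p:disc}, let
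\begin{align*}
\chi_\tau(p) = c\,\exp\Big(-C_1\int_{\tau_1}^\tau\eta\Big)\left(e^{\lambda p}-1\right).
\end{align*}
Choose $c > 0$ so small that $\chi_{\tau_1}(R) < a/2$, and that $A_{\tau_1}\geq\chi_{\tau_1}(p)$ for all discs with $p\leq R$. Redefine $h(\tau)$ as the infimum of $A_\tau-\chi_\tau(p)$ over these discs. Where $h < 0$ there is a minimizer, and it has $0 < p < R$ by (\ref{f:large}). Since $p\chi_\tau'\leq(1+\lambda R)\chi_\tau$, Proposition \ref{p:disc} (1), (3) give
\begin{align*}
h'\geq -C\eta\,p\chi_\tau' + C_1\eta\,\chi_\tau\geq 0
\end{align*}
for $C_1 = C(1+\lambda R)$. Thus $h\geq 0$. Letting the discs shrink to a point yields $\til\gw\geq C^{-1}\gw_0$.

For the upper bound we use (\ref{f:schwarz}) with $\mathcal E = Q_M$. For $q = Z+\xi\in Q_M$ we have $\brs{\xi'(\del_{\zeta_j})} = |\til F(Z,\del_{\zeta_j})|\leq C\epsilon\brs{Z}$. On the other hand
\begin{align*}
\xi'(\del_{\zeta_j}) = -i\til F(\del_{\zeta_j},\xi'^{\,\sharp}) = \tfrac{N}{2}\,d\bar\zeta_j(\xi'^{\,\sharp}) + O(\epsilon\brs{\xi'}).
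\end{align*}
By (\ref{f:dG}) this gives $\delta G(q,q)\leq C\eta\,G(q,q)$. Hence $\square\log\tr_{G_0}(G|_{Q_M})\leq C(1+\eta)$, and $G|_{Q_M}$ is bounded. It dominates the generalized metric of each slice, whose lower left and right blocks determine $\beta$ and $g$ and whose determinant is one. So $F$ is bounded on the slices.

Under the additional hypotheses $\til\gw\geq C^{-1}N\gw_Y$. Also $\brs{\del_{t_j}}^2 = \til F(\del_{t_j},\del_{s_j})\leq N+\epsilon\brs{\del_{t_j}}$, so $\brs{\del_{t_j}}^2\leq CN$. The remaining components of $\til F$ are controlled by $\epsilon$, and the last claim follows.
\end{proof}

Together with Lemma \ref{l:regularity}, the case $k = 0$ shows that pluriclosed flow extends smoothly to any finite time up to which the areas of rational curves are bounded below.

\section{Collapsing the torus}

Fix a family as in Theorem \ref{t:average}. By Lemmas \ref{l:backward} and \ref{l:transport} it is the value at $\tau = 0$ of a $\Gamma$-invariant family of Ricci paths $F^-_{t,\tau}$, $\tau\in[-\delta,0]$, which is Hamiltonian in $t$ at each time. Apply Proposition \ref{p:total} to $F^-_{t,-\delta}$, and solve (\ref{f:flow}) starting at $\tau = -\delta$, with
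\begin{align*}
N(\tau) = N_0\tau^2, \qquad N_0 \mbox{ large}.
\end{align*}
Every rational curve in $\til M$ lies in a slice. Its area at time $\tau$ depends only on the de Rham class of the slice of $\til F$, so it equals its area for $F^-_{t,\tau}$. These areas have a positive lower bound on $[-\delta,0]$. Thus the first hypothesis of Proposition \ref{p:estimate} holds throughout.

\subsection{Decay of the moment maps}

\begin{lemma} \label{l:basic} On the interval of existence, $\brs{\mu}\leq CN$ and $\brs{\N t}^2\leq C/N$.
\end{lemma}
\begin{proof} By (\ref{f:moment}), $g(\del_{t_j},\del_{t_l}) = N\delta_{jl}+\tfrac12(\del_j\mu_l+\del_l\mu_j)$. This matrix is positive, so at each point of $M$,
\begin{align*}
\IP{\mu(t')-\mu(t),t'-t}\geq -N\brs{t'-t}^2 \qquad \mbox{for all } t,t'\in\RR^k.
\end{align*}
Let $r$ be the diameter of $\TT^k$, and suppose $w = \mu(t')-\mu(t)\neq 0$. Translate $t'$ by $\Pi$ so that $t'-t$ is within $r$ of $-2rw/\brs{w}$. The inequality then gives $\brs{w}\leq 9rN$. Since $\mu$ has mean zero, $\brs{\mu}\leq 9rN$.

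The trace of the second identity in (\ref{f:identities}) is $N\brs{\N t}^2+\sum\IP{\N\mu_j,\N t_j} = k$, because $B$ is skew. Hence
\begin{align*}
-\square\brs{\mu}^2 = \brs{\N\mu}^2\geq N^2\brs{\N t}^2-2kN.
\end{align*}
Applying (\ref{f:schwarz}) and (\ref{f:dG}) to $\mathcal E = \Lambda^{1,0}Y$ gives $\square\log\brs{\N t}^2\leq C\brs{N'}\brs{\N t}^2$. Since $N'$ and $\brs{\mu}/N$ are bounded, for a large constant $C_2$ we obtain
\begin{align*}
\square\left(\log(N\brs{\N t}^2)+C_2\frac{\brs{\mu}^2}{N^2}\right)\leq-\brs{\N t}^2+\frac{C}{N}.
\end{align*}
The maximum principle finishes the proof.
\end{proof}

We write $O(\brs{\tau}^\infty)$ for a quantity which is $O(\brs{\tau}^j)$ for every $j$.

\begin{prop} \label{p:decay} The solution exists on $[-\delta,0)$. Moreover $B = 0$, and $\brs{\mu}$, $\brs{\N\mu}$ and $\epsilon$ are $O(\brs{\tau}^\infty)$.
\end{prop}
\begin{proof} By (\ref{f:moment}) and (\ref{f:identities}),
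\begin{align} \label{f:eps}
\epsilon\leq C\sup\left(\brs{\N\mu}+\brs{B}\brs{\N t}\right).
\end{align}
By (\ref{f:heat}) and Lemma \ref{l:basic}, $\square\brs{\N\mu}^2\leq C\brs{N'}N^{-1}\brs{\N\mu}^2$. So $\epsilon$ stays bounded up to any time $\tau_* < 0$. Proposition \ref{p:estimate} and Lemma \ref{l:regularity} then extend the solution past $\tau_*$.

Let $S(\tau) = \sup\brs{\mu}$, which is nonincreasing. Fix $L\geq 1$, and consider an interval $[\tau_1,\tau_2]$ of length $LN(\tau_1)$. For $\tau_1$ close to $0$ this length is much smaller than $\brs{\tau_1}$, so $\phi(\tau) = \exp(-C\int_{\tau_1}^\tau\brs{N'}/N)\geq\tfrac12$ there. The function $(\tau-\tau_1)\phi\brs{\N\mu}^2+\brs{\mu}^2$ is a subsolution. At time $\tau_2$ we therefore have
\begin{align} \label{f:gradient}
\brs{\N\mu}^2\leq\frac{2S(\tau_1)^2}{LN(\tau_1)}\leq CN(\tau_1).
\end{align}
From $\brs{\del_{t_j}}^2 = N+\del_j\mu_j$ we get $\brs{\del_{t_j}}\leq N^{1/2}+\brs{\N\mu}\leq CN(\tau_1)^{1/2}$. Since $\mu$ has mean zero on $\TT^k$,
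\begin{align*}
S(\tau_2)\leq C\sup\brs{\del_t\mu}\leq CL^{-1/2}S(\tau_1),
\end{align*}
with $C$ independent of $L$. Choose $L$ so that $CL^{-1/2}\leq\tfrac12$. The number of consecutive such intervals before time $\tau$ is comparable to $\int^\tau N^{-1}$, hence to $1/\brs{\tau}$. So $S\leq Ce^{-c/\brs{\tau}}$, and by (\ref{f:gradient}) also $\brs{\N\mu} = O(\brs{\tau}^\infty)$.

Let $P_{jl} = \IP{\N t_j,\N t_l}$. By (\ref{f:identities}) we now have $(N+B)P = 1+O(\brs{\tau}^\infty)$. Since $P$ is symmetric and $(N+B)^{-1}$ has norm at most $1/N$, the skew part $-B(N^2-B^2)^{-1}$ of $(N+B)^{-1}$ tends to zero. This forces $B = 0$, and (\ref{f:eps}) gives the claim for $\epsilon$.
\end{proof}

\subsection{Convergence of the slices}

\begin{prop} \label{p:converge} The slices $F^+_{t,\tau}$ of $\til F$ extend to a smooth $\Gamma$-invariant family of Ricci paths on $[-\delta,0]$. It is Hamiltonian in $t$ at each time, and $F^+_{t,0}$ is independent of $t$.
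\end{prop}
\begin{proof} By Lemma \ref{l:basic} and Proposition \ref{p:decay}, all hypotheses of Proposition \ref{p:estimate} hold on $[-\delta,0)$. Given $\tau_1$, use coordinates on $M$ together with $N(\tau_1)^{1/2}\zeta$, and rescale a parabolic cylinder of radius $\tfrac12\brs{\tau_1}^{1/2}$ ending at $\tau_1$ to unit size. As $\brs{N'}/N = 2/\brs{\tau}$, the rescaled forcing term is bounded in $C^\infty$. By Lemma \ref{l:regularity}, each derivative of $\til F$ is bounded by a power of $1/\brs{\tau}$. The same then holds for $J$, since it is orthogonal and satisfies $\N^-J = 0$ and $\dot J = L_VJ$. Schauder estimates for $\square\mu = 0$ show that all derivatives of $\mu$ are $O(\brs{\tau}^\infty)$.

By Lemma \ref{l:identities} the slices satisfy
\begin{align*}
\del_{t_j}F^+ = dd^c_J\mu_j, \qquad \del_\tau F^+ = -\rho+dd^c_Jv, \qquad v = -\tfrac12\log\det\left(\tfrac{N}{2}\IP{d\zeta_j,d\bar\zeta_l}\right).
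\end{align*}
Because $B = 0$, the identities (\ref{f:identities}) show that the matrix in the last formula differs from the identity by terms $\IP{\N\mu,\N t}$ and $\IP{\N\mu,\N s}$. So $v$ and all its derivatives are $O(\brs{\tau}^\infty)$. We may now apply Lemma \ref{l:regularity} on each slice, at a fixed scale, with $K = dd^c_Jv$. This bounds all derivatives of $F^+$ in $M$ and $\tau$, uniformly up to $\tau = 0$. All derivatives involving $t$ are $O(\brs{\tau}^\infty)$. Hence $F^+$ extends smoothly to $\tau = 0$ and is independent of $t$ there. The limit is generalized K\"ahler because the metrics are uniformly positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:average}] For $\tau\in[-\delta,0]$, start generalized K\"ahler-Ricci flow at time $\tau$ from $F^\pm_{t,\tau}$, and let $\widehat F^\pm_{t,\tau}$ be its value at time $0$. This value exists by the case $k = 0$ of Proposition \ref{p:estimate}, since the areas of rational curves are the same as for $F^-$. It depends smoothly on $(t,\tau)$ and is $\Gamma$-invariant.

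We claim that $\widehat F^\pm$ is a Hamiltonian family over $\TT^k\times[-\delta,0]$. At the starting time, the derivative of the solution in $t$ is $dd^c_J$-exact. Its derivative with respect to the starting time is $\del_\tau F^\pm+\rho$, which is $dd^c_J$-exact because $F^\pm$ are Ricci paths. The claim follows from Lemma \ref{l:transport}.

Now $\widehat F^-_{t,0}$ is the given family, $\widehat F^-_{t,-\delta} = \widehat F^+_{t,-\delta}$, and $\widehat F^+_{t,0} = F^+_{t,0}$ is constant. Concatenating the two homotopies proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}] Let $k\geq 2$, and let $\Gamma$ be the group which changes the signs of an even number of coordinates of $\TT^k = \RR^k/\mathbb Z^k$. It fixes no nonzero vector. Represent a class in $\pi_k$ by a family $m(t)$ on $[0,\tfrac12]^k$ which equals $m_0$ near the boundary. For $t\in[-\tfrac12,\tfrac12]^k$ take $m(\brs{t_1},\dots,\brs{t_k})$ if $\prod t_j > 0$, and $m_0$ otherwise. This is a $\Gamma$-invariant Hamiltonian family over $\TT^k$.

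Fix $0 < r < k^{-1/2}$ and a smooth function $\varphi$ which is $0$ on $(-\infty,-r]$, is $\tfrac12$ on $[r,\infty)$, and has positive derivative in between. Map $S^k = \{\brs{y}^2+z^2 = 1\}$ to $\TT^k/\Gamma$ by
\begin{align*}
(y,z)\mapsto\left(\pm\varphi(y_1),\varphi(y_2),\dots,\varphi(y_k)\right), \qquad \pm z\geq 0.
\end{align*}
Near each point of the equator some $\brs{y_j} > r$, so $\varphi(y_j) = -\varphi(y_j)$ in $\RR/\mathbb Z$, and the two formulas differ by an element of $\Gamma$. The map thus lifts locally to smooth maps into $\TT^k$, and it pulls back $\Gamma$-invariant Hamiltonian families to Hamiltonian families. The pullback of the family just constructed represents the given class, up to sign. By Theorem \ref{t:average} it is null-homotopic. This proves (1).

Suppose $\pi_1(\HH(m_0))$ contains an element of prime order $q$. By Hiller-Sah \cite{HS} there is a closed flat manifold $P = \TT^k/\Gamma$ with holonomy group $\Gamma = (\mathbb Z/q)^2$ and $b_1(P) = 0$. The latter condition says that $\Gamma$ fixes no nonzero vector. By (1), the nontrivial homomorphism
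\begin{align*}
\pi_1(P)\to(\mathbb Z/q)^2\to\mathbb Z/q\subset\pi_1(\HH(m_0))
\end{align*}
is induced by a Hamiltonian family over $P$. Theorem \ref{t:average} shows that this family is null-homotopic, a contradiction. This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFSU} V. Apostolov, X. Fu, J. Streets, Y. Ustinovskiy, \emph{The generalized K\"ahler Calabi-Yau problem}, arXiv:2211.09104.

\bibitem{AGG} V. Apostolov, P. Gauduchon, G. Grantcharov, \emph{Bihermitian structures on complex surfaces}, Proc. London Math. Soc. 79 (1999), 414--428.

\bibitem{ASU} V. Apostolov, J. Streets, Y. Ustinovskiy, \emph{The Riemannian and symplectic geometry of the space of generalized K\"ahler structures}, arXiv:2302.07314.

\bibitem{BGZ} F. Bischoff, M. Gualtieri, M. Zabzine, \emph{Morita equivalence and the generalized K\"ahler potential}, J. Differential Geom. 121 (2022), 187--226.

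\bibitem{CG} K. Clancey, I. Gohberg, \emph{Factorization of matrix functions and singular integral operators}, Birkh\"auser, 1981.

\bibitem{Donaldson} S. K. Donaldson, \emph{Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 13--33.

\bibitem{Forstneric} F. Forstneri\v c, \emph{Manifolds of holomorphic mappings from strongly pseudoconvex domains}, Asian J. Math. 11 (2007), 113--126.

\bibitem{GJS} M. Garcia-Fernandez, J. Jordan, J. Streets, \emph{Non-K\"ahler Calabi-Yau geometry and pluriclosed flow}, arXiv:2106.13716.

\bibitem{GHR} S. J. Gates, C. M. Hull, M. Ro\v cek, \emph{Twisted multiplets and new supersymmetric nonlinear $\sigma$-models}, Nuclear Phys. B 248 (1984), 157--186.

\bibitem{GS} M. Gibson, J. Streets, \emph{Deformation classes in generalized K\"ahler geometry}, arXiv:2005.03062.

\bibitem{GualtieriThesis} M. Gualtieri, \emph{Generalized complex geometry}, D.Phil. thesis, arXiv:math/0401221.

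\bibitem{GualtieriHam} M. Gualtieri, \emph{Generalized K\"ahler metrics from Hamiltonian deformations}, arXiv:1807.09704.

\bibitem{HS} H. Hiller, C.-H. Sah, \emph{Holonomy of flat manifolds with $b_1 = 0$}, Quart. J. Math. Oxford 37 (1986), 177--187.

\bibitem{Hitchin} N. Hitchin, \emph{Bihermitian metrics on del Pezzo surfaces}, J. Symplectic Geom. 5 (2007), 1--8.

\bibitem{JordanStreets} J. Jordan, J. Streets, \emph{On a Calabi-type estimate for pluriclosed flow}, Adv. Math. 366 (2020), 107097.

\bibitem{LSWZ} Y. Li, H. Sun, Z. Wang, X. Zhou, \emph{Disc functionals and rational curves}, arXiv:2611.30833.

\bibitem{MW} I. Madsen, M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007), 843--941.

\bibitem{OpenAI} OpenAI, \emph{Canonical ampleness of compact hyperbolic K\"ahler manifolds}, preprint, September 2026, github.com/openai/math.

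\bibitem{Semmes} S. Semmes, \emph{Complex Monge-Amp\`ere and symplectic manifolds}, Amer. J. Math. 114 (1992), 495--550.

\bibitem{StreetsBI} J. Streets, \emph{Pluriclosed flow, Born-Infeld geometry, and rigidity results for generalized K\"ahler manifolds}, arXiv:1502.02584.

\bibitem{Streets26} J. Streets, \emph{Pluriclosed flow on K\"ahler manifolds}, arXiv:2611.11614.

\bibitem{PCF} J. Streets, G. Tian, \emph{A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010), 3101--3133.

\bibitem{GKRF} J. Streets, G. Tian, \emph{Generalized K\"ahler geometry and the pluriclosed flow}, Nuclear Phys. B 858 (2012), 366--376.

\bibitem{PCFReg} J. Streets, G. Tian, \emph{Regularity results for pluriclosed flow}, Geom. Topol. 17 (2013), 2389--2429.

\bibitem{WM} N. Wiener, P. Masani, \emph{The prediction theory of multivariate stochastic processes, I}, Acta Math. 98 (1957), 111--150.

\end{thebibliography}

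\end{document}
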